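\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\scrP}{\mathscr{P}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Optimal Brooks--Lindenstrauss kernels]
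{Optimal Brooks--Lindenstrauss kernels on affine buildings of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant and uniformly in the spectral parameter, the smallest radius of a Brooks--Lindenstrauss kernel on an affine building, reduced or not. We also find the order of the best amplification at every tempered parameter, and its asymptotic value at a generic one. A non-localization bound for joint eigenfunctions on quotients of buildings follows.
\end{abstract}

\maketitle

\section*{Introduction}

In their work on eigenfunctions of large graphs \cite{BL13} and on arithmetic quantum unique ergodicity with one Hecke operator \cite{BL14}, Sh.~Brooks and E.~Lindenstrauss used a radial kernel on a homogeneous tree with three competing properties: it is uniformly small, its transform is at least $-1$, and its transform is large at one prescribed point. The strength of the resulting bounds depends on the radius of its support. In this article we find the optimal radius on every affine building.

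We first fix some notation; details are in Section~\ref{s:1}. Let $\scrX$ be an irreducible, thick, locally finite, regular affine building of rank $r$. Its root system $\Phi\subset\fa$ may be non-reduced. A \emph{radial kernel} is a finitely supported function $k$ of the vectorial distance $\lambda\in P^+$ between good vertices. We measure $\lambda$ by the Weyl-invariant norm for which the sphere of vectorial radius $\lambda$ has about $e^{2\|\lambda\|}$ vertices. The Gelfand--Fourier transform of $k$ is denoted by $\hat k$, and $\Sigma$ is the set of all Hermitian spectral parameters.

The Plancherel measure is carried by a set $S\subset\Sigma$. Usually $S$ is a torus $T_0$ of dimension $r$; this is the \emph{standard case}, and it includes all reduced types. In the \emph{exceptional case}, where $\Phi={\rm BC}_r$ and $q_r<q_0$, there is a second torus $T_1$, of dimension $r-1$. We set
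\[
d=r\ \text{ in the standard case},\qquad d=r-1\ \text{ in the exceptional case}.
\]

\begin{maintheorem}\label{th:A}
There is a constant $C$, depending only on $\scrX$, such that the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item Assume $d\ge1$. For every $z_0\in\Sigma$ and all real $M,N\ge1$ there is a radial kernel $k$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $k(\lambda)=0$ unless $N<\|\lambda\|\le CM^{1/d}N$;
\item $\sup|k|\le e^{-N}$;
\item $\hat k\ge-1$ on $\Sigma$, and $\hat k(z_0)\ge M$.
\end{enumerate}
\item There is $z_0\in S$ with the following property for all $M\ge C$ and $N\ge1$. If $d\ge1$, no radial kernel supported in $\|\lambda\|\le C^{-1}M^{1/d}N$ satisfies {\rm(ii)} and {\rm(iii)}. If $d=0$, no radial kernel satisfies them at all.
\end{enumerate}
\end{maintheorem}

The closest earlier result is due to J.-Ph.~Anker, B.~R\'emy and B.~Trojan \cite[Theorem~A]{ART}. For reduced $\Phi$ they obtain a radius of order $M^{r+1}N^r$, provided $M$ and $N$ exceed thresholds depending on $\operatorname{Re}z_0$. (They write the decay as $Ce^{-c'N}$, which amounts to rescaling $N$.) For ${\rm SL}_n(\QQ_p)$, Z.~Shem-Tov \cite{ST} had obtained a radius $C(M)N$, uniformly in $z_0$. On homogeneous trees, S.~Ganguly and N.~Srivastava \cite{GS} improved the radius $M^2N$ of \cite{BL13} to $MN$, and constructed graphs showing that this is essentially sharp; so Theorem~\ref{th:A} is essentially known for these trees. C.~Peterson \cite{Pet} extended the theorem of \cite{BL13} to biregular graphs. Theorem~\ref{th:A} shows that in higher rank the optimal radius is \emph{sublinear} in $M$, and that the exponent changes in the exceptional case.

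We can also say what happens at an individual parameter. Call a radial kernel \emph{$(R,N)$-admissible} if it is supported in $\|\lambda\|\le R$, if $\sup|k|\le e^{-N}$, and if $\hat k\ge-1$ on $\Sigma$. Put
\[
\calM(z_0;R,N)=\sup\bigl\{1+\hat k(z_0):k\text{ is $(R,N)$-admissible}\bigr\}.
\]
Each torus $T_j$ comes with a set $\Psi_j$ of positive coroots, consisting of all of them when $\Phi$ is reduced. For $y\in T_j$ put
\[
\calV(y;R,N)=\Bigl(\frac RN\Bigr)^{r-j}\prod_{\beta\in\Psi_j}
\biggl(\frac{|1-e^{\sprod y\beta}|+1/N}{|1-e^{\sprod y\beta}|+1/R}\biggr)^2 .
\]

\begin{maintheorem}\label{th:B}
Uniformly for $y\in S$ and $R\ge N\ge1$, we have
\[
\calM(y;R,N)\asymp\calV(y;R,N).
\]
In the standard case, uniformly for $z_0=\zeta_0+y\in\Sigma$ with $\zeta_0\in\fa$ and $y\in T_0$, and for $N\ge1$ and $R\ge CN$,
\[
e^{cR|\zeta_0|}\,\calV(y;R,N)\lesssim\calM(z_0;R,N)\lesssim e^{CR|\zeta_0|}\,\calV(y;R,N).
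\]
\end{maintheorem}

At a generic tempered parameter the implied constant is asymptotically $1$, whatever the building.

\begin{maintheorem}\label{th:C}
Let $y\in T_0$ have trivial stabilizer in the Weyl group. Then
\[
\calM(y;R,N)=\bigl(1+o(1)\bigr)\Bigl(\frac RN\Bigr)^r\qquad\text{as }N\to\infty\text{ and }R/N\to\infty .
\]
\end{maintheorem}

The exact exponential rate at a fixed non-tempered parameter, in the standard case, is given in Remark~\ref{rem:rate}. We do not determine the asymptotic constant at singular tempered parameters, nor two-sided bounds outside $S$ in the exceptional case.

Let us comment on the proofs. The constructions of \cite{BL13,ST,ART} dilate a Fej\'er or Dirichlet kernel by an integer found through Diophantine approximation. As in \cite{GS}, we instead move the peak to $z_0$. We then remove its low frequencies by adding the \emph{square} of a polynomial of degree $O(N)$, found by a fixed point argument. Adding a square preserves positivity on the non-tempered part of $\Sigma$. The other tools are classical: Tur\'an's power sum theorem, Nikolskii inequalities for doubling weights (compare \cite{MT}), and the Bernstein--Szeg\H{o} form of the Plancherel density (compare \cite{DMR}). In Theorem~\ref{th:C}, the constant of Tur\'an's extremal problem for the unit ball of $\|\cdot\|$ appears once at each of the scales $R$ and $N$, and cancels.

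The argument of \cite{BL13} turns Theorem~\ref{th:A} into a non-localization statement. Here $V$ is the set of good vertices and $\sigma$ is the vectorial distance.

\begin{maincorollary}\label{cor:D}
Assume $d\ge1$. Let $\Gamma$ be a group of automorphisms of $\scrX$ preserving $V$ and $\sigma$, such that $\|\sigma(x,gx)\|>2R>0$ for all $x\in V$ and all $g\neq1$ in $\Gamma$. Let $\varphi\in\ell^2(\Gamma\backslash V)$ be a unit joint eigenfunction of the averaging operators. If $E\subset\Gamma\backslash V$ and $\sum_{x\in E}|\varphi(x)|^2=\eps>0$, then
\[
|E|\ge\exp\bigl(c\,\eps^{1/d}R-1\bigr),
\]
where $c>0$ depends only on $\scrX$.
\end{maincorollary}

Section~\ref{s:1} collects the harmonic analysis that we need, and Section~\ref{s:2} contains inequalities for trigonometric polynomials. Theorems~\ref{th:A} and~\ref{th:B} are proved in Section~\ref{s:3}, and Theorem~\ref{th:C} in Section~\ref{s:4}. Applications are in Section~\ref{s:5}.

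Unless stated otherwise, the positive constants $C,c$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\scrX$. They may change from line to line. The Euclidean norm is $|\cdot|$.

\section{Affine buildings}\label{s:1}

The facts recalled in this section are due to I.G.~Macdonald \cite{Mac} for $p$-adic groups and to J.~Parkinson \cite{P1,P2} for general buildings. We follow the conventions of \cite{P2}.

\subsection{Parameters and distances}
Let $q_0,\dots,q_r\ge2$ be the parameters of $\scrX$. We denote by $W$ the finite Weyl group, by $w_0$ its longest element, by $L$ the root lattice, by $P$ the dual lattice of co-weights, and by $\lambda_1,\dots,\lambda_r$ the fundamental co-weights.

The root system is ${\rm BC}_r$ exactly when $\scrX$ has type $\tilde A_1$ or $\tilde C_r$ and $q_0\ne q_r$. In that case $P=L=\ZZ^r$, with standard basis $e_1,\dots,e_r$, and we put
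\[
a=\sqrt{q_0q_r},\qquad b=\sqrt{q_r/q_0}\neq1 .
\]
The exceptional case is $b<1$. The set $V$ of \emph{good vertices} consists of all special vertices if $\Phi$ is reduced, and of the vertices of type $0$ otherwise. Exchanging the types $0$ and $r$ turns an exceptional building into a standard one, with a different set $V$.

Let $\sigma:V\times V\to P^+$ be the vectorial distance. The sphere $\{x':\sigma(x,x')=\lambda\}$ has cardinality
\begin{equation}\label{eq:N}
N_\lambda\asymp e^{2\sprod\eta\lambda}
\end{equation}
by \cite[Proposition~1.5]{P2}. Here $\eta=\frac12\sum_{\alpha\in\Phi^+}(\log q_\alpha)\alpha$ in the reduced case, and $\eta=\sum_i\log(aq_1^{r-i})e_i$ in type ${\rm BC}_r$. The vector $\eta$ is strictly dominant and $w_0\eta=-\eta$. Hence
\[
\|\nu\|=\max_{w\in W}\sprod\eta{w\nu}
\]
is a $W$-invariant norm on $\fa$, equal to $\sprod\eta\nu$ for dominant $\nu$. Its unit ball $\Omega$ is the convex hull of the points $w\lambda_i/\|\lambda_i\|$. The dual norm is denoted by $\|\cdot\|_*$.

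\subsection{Spherical harmonic analysis}
Spectral parameters are points $z\in\fa_\CC/2\pi iL$. We write $z=\zeta+t$ with $\zeta\in\fa$ and $t\in T_0=i\fa/2\pi iL$. For $\nu\in P$ let $e^\nu(z)=e^{\sprod z\nu}$. A \emph{polynomial} is a finite linear combination of the $e^\nu$, and its \emph{degree} is the largest norm $\|\nu\|$ of a frequency occurring in it. Let $\scrP$ be the algebra of $W$-invariant polynomials, and $\scrP_n$ the subspace of degree at most $n$. Set
\[
\Sigma=\{z:-\bar z\in Wz\},\qquad A^\star(z)=\overline{A(-\bar z)}.
\]
For $A\in\scrP$ we have $A^\star=\overline A$ on $\Sigma$. We call $A$ \emph{real} if $A^\star=A$, that is, if $A$ is real on $T_0$. Our $\Sigma$ contains the set so denoted in \cite{ART}, where $\zeta$ is also required to be bounded. All our upper bounds use only the inequality $\hat k\ge-1$ on $S$, so this difference plays no role.

Let $A_\lambda$ be the operator of averaging over spheres of radius $\lambda$. The map $A_\lambda\mapsto P_\lambda$, where $P_\lambda$ is the Macdonald spherical function, is an isomorphism from the span of the $A_\lambda$ onto $\scrP$. It takes adjoints to the involution $\star$. It is triangular for the dominance order, so the $P_\lambda$ with $\|\lambda\|\le n$ form a basis of $\scrP_n$. The transform of a radial kernel is $\hat k=\sum_\lambda N_\lambda k(\lambda)P_\lambda$. The Plancherel measure is a probability measure $\mu$ such that
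\begin{equation}\label{eq:orth}
\int P_\lambda\overline{P_{\lambda'}}\dd\mu=\frac{\delta_{\lambda,\lambda'}}{N_\lambda},
\qquad\text{and hence}\qquad k(\lambda)=\int\hat k\,\overline{P_\lambda}\dd\mu .
\end{equation}

We recall its description from \cite[Section~5]{P2}. In the reduced case let
\[
\bfc=\prod_{\alpha\in\Phi^+}\frac{1-q_\alpha^{-1}e^{-\alpha^\vee}}{1-e^{-\alpha^\vee}} .
\]
In type ${\rm BC}_r$, with $u_i=e^{\sprod z{e_i}}$, let
\[
\bfc=\prod_{i}\frac{(1-a^{-1}u_i^{-1})(1+b^{-1}u_i^{-1})}{1-u_i^{-2}}
\prod_{i<l}\frac{(1-q_1^{-1}u_i^{-1}u_l^{-1})(1-q_1^{-1}u_i^{-1}u_l)}{(1-u_i^{-1}u_l^{-1})(1-u_i^{-1}u_l)} .
\]
In the standard case $\mu=\mu_0$, a positive multiple of $|\bfc|^{-2}\dd t$ on $T_0$. Here ${\rm d}t$ is the Haar probability measure.

In the exceptional case $\mu=\mu_0+\mu_1$, with $\mu_0$ of the same form. The measure $\mu_1$ lives on
\[
T_1=\{u_1=-b,\ |u_2|=\dots=|u_r|=1\}\subset X_1=\{u_1=-b\},
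\]
and its density is a positive multiple of $(1+b^{-1}u_1)/(\bfc(z)\bfc(-z))$, extended by continuity \cite[Theorem~5.7]{P2}. Explicitly, this is a positive multiple of the density $|\bfc|^{-2}$ of rank $r-1$ in $u_2,\dots,u_r$, multiplied by
\[
\prod_{l\ge2}\frac{|1+bu_l|^2\,|1+b^{-1}u_l|^2}{|1+q_1^{-1}bu_l|^2\,|1+q_1^{-1}b^{-1}u_l|^2}.
\]
No factor of this product vanishes, because Higman's inequality gives $q_1b\ge\sqrt{q_r}>1$ for $r\ge2$ (see \cite[Lemma~5.6]{P2}). Note that $T_1\subset\Sigma$.

We summarize what will be used. Let $W_0=W$, and let $W_1$ be the group of signed permutations of the last $r-1$ coordinates. Let $\Psi_0$ be the set of coroots of the indivisible positive roots, and $\Psi_1=\Psi_0\cap e_1^\perp$. Then
\begin{equation}\label{eq:mu}
{\rm d}\mu_j=\frac{\Delta_jU_j}{D_j}\dd t\quad\text{on }T_j,
\qquad\Delta_j=\prod_{\beta\in\Psi_j}(1-e^\beta)(1-e^{-\beta}),
\end{equation}
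where $U_j$ and $D_j$ are $W_j$-invariant polynomials which are strictly positive on $T_j$, and $U_0=1$. Finally, put
\[
Z=1\ \text{ (standard case)},\qquad Z=\prod_i\bigl(u_i+u_i^{-1}+b+b^{-1}\bigr)\ \text{ (exceptional case)}.
\]
Then $Z\in\scrP$ is strictly positive on $T_0$ and divides $D_0$. In the exceptional case it vanishes on $X_1$.

\section{Trigonometric polynomials on the spectrum}\label{s:2}

Let $T=T_j$ and $s=\dim T=r-j$. Put $\fb=\fa$ if $j=0$ and $\fb=e_1^\perp$ if $j=1$. We regard $T$ as a compact torus with frequency lattice $P\cap\fb$; for $j=1$ its complexification is $X_1$. An element of $\scrP_n$ restricts to a $W_1$-invariant polynomial of degree at most $n$ on $X_1$. If $s=0$, the statements of the next two subsections are trivial. We write $|t|$ for the distance from $t\in T$ to the origin.

\subsection{A Nikolskii inequality}
Normalize Lebesgue measure on $\fb$ so that the period lattice $2\pi L\cap\fb$ has covolume $1$, and put $\hat\psi(\nu)=\int\psi(x)e^{-i\sprod x\nu}\dd x$. A \emph{test function} is a real function $\psi$ on $\fb$ with $\hat\psi\in C_c^\infty$. For $n\ge1$ we define
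\[
\psi_n=\sum_{\nu\in P\cap\fb}\hat\psi(\nu/n)e^\nu,
\qquad\text{so that}\qquad
\psi_n(i\theta)=n^s\sum_{\ell\in2\pi L\cap\fb}\psi\bigl(n(\theta+\ell)\bigr)
\]
by Poisson summation. If $\hat\psi$ is supported in $\rho\Omega$, the Paley--Wiener estimate gives, for every $\gamma>0$,
\begin{equation}\label{eq:PW}
|\psi_n(\zeta+t)|\le C_{\psi,\gamma}\,n^s(1+n|t|)^{-\gamma}e^{\rho n\|\zeta\|_*}.
\end{equation}
Fix a $W_j$-invariant test function $\chi$ with $\hat\chi(\nu)=1$ for $\|\nu\|\le1$ and $\hat\chi(\nu)=0$ for $\|\nu\|\ge2$. Then $\|\chi_n\|_{L^1(T)}\lesssim1$, and $\chi_n*h=h$ whenever $\deg h\le n$.

Let $m=|\Psi_0|$ and $\kappa=r+2m$. Unless stated otherwise, we take $\gamma=4m+r+1$. For $t\in T$ put
\[
v_n(t)=n^{-s}\prod_{\beta\in\Psi_j}\bigl(|1-e^\beta(t)|+1/n\bigr)^2 ,
\]
so that $\calV(y;R,N)=v_N(y)/v_R(y)$. This function is $W_j$-invariant. It follows directly from the definition that $\Delta_j\le n^sv_n$, that $v_1\asymp1$, and that
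\begin{equation}\label{eq:v}
v_n(t)\lesssim(1+n|t-t'|)^{2m}v_n(t'),\qquad
\Bigl(\frac{n'}n\Bigr)^s\le\frac{v_n(t)}{v_{n'}(t)}\le\Bigl(\frac{n'}n\Bigr)^\kappa\quad(1\le n\le n').
\end{equation}

\begin{lemma}\label{lem:nik}
Let $n\ge1$, and let $h$ be a polynomial of degree at most $n$ on $T$. Then
\begin{align}
|h(\zeta+t)|&\lesssim e^{2n\|\zeta\|_*}\int_T|h(t')|\,n^s(1+n|t-t'|)^{-\gamma}\dd t',\label{eq:mean}\\
|h(t)|&\lesssim v_n(t)^{-1}\int_T|h|\dd\mu_j .\label{eq:nik}
\end{align}
\end{lemma}

\begin{proof}
The first inequality follows from $h=\chi_n*h$ and \eqref{eq:PW}.

Let $\beta\in\Psi_j$ and $l=\lceil3n/\|\beta\|\rceil$. All frequencies of $e^{l\beta}h$ have norm at least $2n$, so $h=\chi_n*\bigl((1-e^{l\beta})h\bigr)$. Since $|1-e^{l\beta}|\le l|1-e^\beta|$ on $T$, we obtain
\[
n^{-1}\int_T|h|\dd t\lesssim\int_T|(1-e^\beta)h|\dd t .
\]
Expand the product defining $v_n$. In each term, use this inequality to replace the factors $1/n$ one at a time; the degrees involved remain $O(n)$. With \eqref{eq:mu} this gives
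\[
\int_T|h|\,n^sv_n\dd t\lesssim\int_T|h|\Delta_j\dd t\asymp\int_T|h|\dd\mu_j .
\]
Now \eqref{eq:nik} follows from \eqref{eq:mean}, because $(1+n|t-t'|)^{-\gamma}\lesssim v_n(t')/v_n(t)$ by \eqref{eq:v}.
\end{proof}

Since $v_n\gtrsim n^{-\kappa}$, we have in particular
\begin{equation}\label{eq:crude}
\sup_S|h|\lesssim n^\kappa\int|h|\dd\mu\qquad\text{for all }h\in\scrP_n,\ n\ge1 .
\end{equation}

\subsection{Peak polynomials}

\begin{lemma}\label{lem:peak}
There is $\eps_0>0$ with the following property. For all $y\in T$ and $n\ge1$ there is a $W_j$-invariant polynomial $p=p_{n,y}$ of degree at most $n$ such that $0\le p\lesssim1$ on $T$, $|p(\zeta+y)|\gtrsim1$ for $n|\zeta|\le\eps_0$, and
\begin{equation}\label{eq:peak}
\int_Tp\,|h|\dd\mu_j\lesssim\frac{v_n(y)}{v_N(y)}\int_T|h|\dd\mu_j
\qquad\text{whenever }1\le N\le n\text{ and }\deg h\le N .
\end{equation}
In particular $\int p\dd\mu_j\lesssim v_n(y)$.
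\end{lemma}

\begin{proof}
Fix a test function $\psi\ge0$ with $\psi(0)>0$ and $\operatorname{supp}\hat\psi\subset\Omega$, and put
\[
p(z)=n^{-s}\sum_{w\in W_j}\psi_n(wz-y).
\]
Then $p\ge0$ on $T$ and $p(y)\ge\psi(0)$. By \eqref{eq:PW}, $|p|\lesssim1$ in the tube $n|\zeta|\le1$. Cauchy's inequality gives $|p(\zeta+y)-p(y)|\lesssim n|\zeta|$ for $n|\zeta|\le\frac12$, and this provides $\eps_0$. Next, by invariance, \eqref{eq:PW} and \eqref{eq:v},
\[
\int_T\frac p{v_N}\dd\mu_j
\lesssim\int_T(1+n|t-y|)^{-\gamma}\,\frac{n^sv_n(t)}{v_N(t)}\dd t
\lesssim\frac{v_n(y)}{v_N(y)}\int_Tn^s(1+n|t-y|)^{4m-\gamma}\dd t .
\]
The last integral is bounded. Hence \eqref{eq:peak} follows from \eqref{eq:nik}.
\end{proof}

For non-tempered parameters we use Tur\'an's second main theorem \cite[Chapter~5]{Mon}. It states that for $x_1,\dots,x_J\in\CC$ and every integer $l\ge0$ there is an integer $l'\in(l,l+J]$ with
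\begin{equation}\label{eq:turan}
\Bigl|\sum_{i=1}^Jx_i^{l'}\Bigr|\ge2\Bigl(\frac J{8e(l+J)}\Bigr)^J\max_i|x_i|^{l'} .
\end{equation}
Put $\Theta_\nu=\sum_{w\in W_j}e^{w\nu}$, so that $|\Theta_\nu|\le|W|$ on $T$.

\begin{lemma}\label{lem:power}
Let $z=\zeta+t$ be any point of the complexification of $T$.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $n\ge1$ there is $\nu$ with $\|\nu\|\lesssim n$ and $|\Theta_\nu(z)|\gtrsim e^{cn|\zeta|}$.
\item If $j=0$ and $n\ge C$, there is $\nu$ with $\|\nu\|\le n$ and $|\Theta_\nu(z)|\gtrsim n^{-|W|}e^{(n-C)\|\zeta\|_*}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among the vectors of a fixed basis of $P\cap\fb$ and their opposites, choose $\nu_0$ with $\sprod\zeta{\nu_0}\ge c|\zeta|$. Apply \eqref{eq:turan} with $l=0$ to the numbers $e^{\lceil n\rceil w\nu_0}(z)$, $w\in W_j$.

(ii) By the description of $\Omega$, there is $i$ such that $\max_w|e^{w\lambda_i}(z)|=e^{\|\lambda_i\|\,\|\zeta\|_*}$. Apply \eqref{eq:turan} to the numbers $e^{w\lambda_i}(z)$, with $l=\lfloor n/\|\lambda_i\|\rfloor-|W|$.
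\end{proof}

\begin{lemma}\label{lem:amp}
Let $z=\zeta+y$ with $\zeta\in\fb$ and $y\in T$, and let $1\le N\le n$. There is a $W_j$-invariant polynomial $A$ of degree $O(n)$ such that
\[
|A(z)|^2\gtrsim e^{cn|\zeta|}\,\frac{v_N(y)}{v_n(y)},
\qquad
\int_T|A|^2|h|\dd\mu_j\le\int_T|h|\dd\mu_j\quad\text{whenever }\deg h\le N .
\]
\end{lemma}

\begin{proof}
Take $\nu$ from Lemma~\ref{lem:power}(i). Let $l=\min(n,\eps_0/|\zeta|)$, with $l=n$ if $\zeta=0$. For a small constant $c'>0$ put
\[
A=c'\Bigl(\frac{v_N(y)}{v_l(y)}\Bigr)^{1/2}p_{l,y}\,\Theta_\nu\quad\text{if }l\ge N,
\qquad A=c'\,\Theta_\nu\quad\text{if }l<N .
\]
The integral inequality follows from \eqref{eq:peak}, since $p_{l,y}^2\lesssim p_{l,y}$ on $T$. With $l'=\max(l,N)$, in both cases
\[
|A(z)|^2\gtrsim e^{2cn|\zeta|}\,\frac{v_N(y)}{v_{l'}(y)} .
\]
Finally, $v_{l'}(y)/v_n(y)\le(n/l)^\kappa\lesssim(1+n|\zeta|)^\kappa\lesssim e^{cn|\zeta|}$ by \eqref{eq:v}.
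\end{proof}

\subsection{Extension from the exceptional component}

\begin{lemma}\label{lem:ext}
Suppose that $\scrX$ is exceptional, and let $n\ge1$. There is a linear map $\calE_n$ from the $W_1$-invariant polynomials of degree at most $n$ on $X_1$ into $\scrP_{Cn}$ such that
\[
\calE_nA=A\ \text{ on }X_1,\qquad\sup_{T_0}|\calE_nA|\le e^{-n}\sup_{T_1}|A| .
\]
If $A$ is real on $T_1$, then $\calE_nA$ is real.
\end{lemma}

\begin{proof}
Put $x_i=u_i+u_i^{-1}$. Let $\varsigma_l$ and $\varsigma_l'$ be the elementary symmetric functions of $x_1,\dots,x_r$ and of $x_2,\dots,x_r$, respectively. Then $A=Q(\varsigma_1',\dots,\varsigma_{r-1}')$ for a unique ordinary polynomial $Q$, whose degree is $O(n)$. The image of $T_1$ under $(\varsigma_1',\dots,\varsigma'_{r-1})$ contains a cube of $\RR^{r-1}$. So $Q$ has real coefficients if $A$ is real on $T_1$. Moreover, Chebyshev's extremal inequality, applied in each variable, gives $|Q|\le e^{Cn}\sup_{T_1}|A|$ on any fixed bounded subset of $\RR^{r-1}$.

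Define real elements of $\scrP$ by $\tilde\varsigma_0=1$ and $\tilde\varsigma_l=\varsigma_l+(b+b^{-1})\tilde\varsigma_{l-1}$. Then $\tilde\varsigma_l=\varsigma_l'$ on $X_1$. Put
\[
\calE_nA=\Bigl(1-\frac Z{\max_{T_0}Z}\Bigr)^{\lceil C'n\rceil}Q(\tilde\varsigma_1,\dots,\tilde\varsigma_{r-1}).
\]
The expression in brackets equals $1$ on $X_1$ and lies in $[0,1-c]$ on $T_0$. It suffices to take $C'$ large.
\end{proof}

\section{Kernel construction}\label{s:3}

Functions on $S$ are tacitly assumed to be $W_j$-invariant on $T_j$. We write
\[
f\equiv_Ng\qquad\text{if}\qquad\int(f-g)h\dd\mu=0\quad\text{for all }h\in\scrP_N .
\]

\subsection{Decay and vanishing moments}
The next lemma says that the bound $\sup|k|\le e^{-N}$ is essentially equivalent to the relation $1+\hat k\equiv_N1$. Put $N^+=N+K_0\log(2N)$, where $K_0$ is a large constant. Note that $N^+\asymp N$.

\begin{lemma}\label{lem:gap}
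Let $N\ge1$ and let $k$ be a radial kernel.
\begin{enumerate}[label=\rm(\roman*)]
\item If $F=1+\hat k$ is nonnegative on $S$ and $F\equiv_{N^+}1$, then $k(\lambda)=0$ for $\|\lambda\|\le N^+$, and $\sup|k|\le e^{-N}$.
\item If $\sup|k|\le e^{-N}$, then for all $n\ge1$ and $h\in\scrP_n$,
\[
\Bigl|\int\hat k\,h\dd\mu\Bigr|\lesssim n^{\kappa+r}e^{n-N}\int|h|\dd\mu .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vanishing follows from \eqref{eq:orth}. Also $\int F\dd\mu=1$. So for $\|\lambda\|>N^+$, by \eqref{eq:crude}, \eqref{eq:orth} and \eqref{eq:N},
\[
|k(\lambda)|=\Bigl|\int F\,\overline{P_\lambda}\dd\mu\Bigr|\le\sup_S|P_\lambda|
\lesssim\|\lambda\|^\kappa N_\lambda^{-1/2}\lesssim\|\lambda\|^\kappa e^{-\|\lambda\|}.
\]
If $K_0$ is large enough, this gives $|k(\lambda)|\le e^{-N}$.

(ii) The orthogonal projection of $\hat k$ onto $\scrP_n$ in $L^2(\mu)$ has squared norm $\sum_{\|\lambda\|\le n}N_\lambda|k(\lambda)|^2\lesssim n^re^{2n-2N}$. Apply the Cauchy--Schwarz inequality and \eqref{eq:crude}.
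\end{proof}

\subsection{Prescribing the moments of a square}

\begin{lemma}\label{lem:Pi}
For every $N\ge1$ there is a linear map $\Pi:L^\infty(\mu)\to\scrP_{CN}$ which takes real functions to real polynomials and satisfies
\[
\Pi f\equiv_Nf,\qquad\sup_S|\Pi f|\le C\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
On $T_j$, let $n=N+\deg(\Delta_jU_j)$ and put
\[
\Pi_jf=D_j\cdot\bigl(\chi_n*(f/D_j)\bigr).
\]
This is a $W_j$-invariant polynomial of degree $O(N)$, bounded on $T_j$ by $C\|f\|_\infty$. For $h\in\scrP_N$, the polynomial $h\Delta_jU_j$ has degree at most $n$, whereas $(f-\Pi_jf)/D_j$ has no frequency of norm at most $n$. Hence $\int(f-\Pi_jf)h\dd\mu_j=0$ by \eqref{eq:mu}.

In the standard case take $\Pi=\Pi_0$. In the exceptional case let $g=\calE_{CN}\Pi_1f$ and $\Pi f=g+\Pi_0(f-g)$. The last term vanishes on $T_1$, because $D_0$ does. So $\Pi f$ has the required moments on both components.
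\end{proof}

\begin{proposition}\label{prop:square}
There is $c_0>0$ such that for every $N\ge1$ and every real $f\in L^\infty(\mu)$ with $\|f\|_\infty\le c_0$ there is a real $B\in\scrP_{CN}$ with $B^2\equiv_N1-f$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be a bound for the norm of $\Pi$, independent of $N$, and put $c_0=1/(4\Lambda^2)$. Consider the closed ball of real $Y\in\scrP_{CN}$ with $\sup_S|Y|\le1/(2\Lambda)$. The map
\[
Y\longmapsto-\tfrac12\Pi(f+Y^2)
\]
sends this ball to itself and has Lipschitz constant at most $\frac12$ on it. Let $Y$ be its fixed point, and put $B=1+Y$. Then
\[
B^2-1+f=(f+Y^2)-\Pi(f+Y^2)\equiv_N0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:complete}
Let $N\ge1$. Suppose that $G\in\scrP_n$ is nonnegative on $\Sigma$ and that
\begin{equation}\label{eq:dom}
\int G|h|\dd\mu\le c_0\int|h|\dd\mu\qquad\text{for all }h\in\scrP_{N^+}.
\end{equation}
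Then there is a radial kernel $k$, supported in $N<\|\lambda\|\le\max(n,CN)$, such that $\sup|k|\le e^{-N}$ and $1+\hat k\ge G$ on $\Sigma$.
\end{proposition}

\begin{proof}
On the real elements of $\scrP_{N^+}$, the functional $h\mapsto\int Gh\dd\mu$ has norm at most $c_0$ with respect to $L^1(\mu)$. By the Hahn--Banach theorem there is a real $f$ with $\|f\|_\infty\le c_0$ and $G\equiv_{N^+}f$. Proposition~\ref{prop:square}, with $N^+$ in place of $N$, gives a real $B\in\scrP_{CN}$ such that $G+B^2\equiv_{N^+}1$. Define $k$ by $1+\hat k=G+B^2$. Since $B$ is real on $\Sigma$, the result follows from Lemma~\ref{lem:gap}(i).
\end{proof}

\subsection{Existence of the kernels}
Let $n\ge N^+$. We apply Lemma~\ref{lem:amp} with $N^+$ in place of $N$; by \eqref{eq:v} this changes $v_N$ only by a bounded factor. It gives two families of polynomials $G$ of degree $O(n)$ which are nonnegative on $\Sigma$ and satisfy \eqref{eq:dom}.

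\smallskip\noindent\emph{First construction.}
Let $z_0=\zeta_0+y\in\Sigma$ with $y\in T_0$. Take $A$ from Lemma~\ref{lem:amp} on $T_0$, and put $G=cZ^2AA^\star$. If $T_1$ is present, $G$ vanishes on it. So \eqref{eq:dom} holds for small $c$, and
\begin{equation}\label{eq:first}
G(z_0)\gtrsim|Z(z_0)|^2\,e^{cn|\zeta_0|}\,\calV(y;n,N)\ge|Z(z_0)|^2\,e^{cn|\zeta_0|}\,(n/N)^r .
\end{equation}

\smallskip\noindent\emph{Second construction} (exceptional case).
Let $z_1=\zeta_1+y_1\in X_1$ with $y_1\in T_1$. Take $A$ from Lemma~\ref{lem:amp} on $T_1$. Then $\int|A|^2\dd\mu_1\le1$, so $|A|^2\lesssim n^\kappa$ on $T_1$ by \eqref{eq:nik}. Hence $\tilde A=\calE_{Cn}A$ satisfies
\begin{equation}\label{eq:second}
\sup_{T_0}|\tilde A|\lesssim1,\qquad|\tilde A(z_1)|^2\gtrsim\calV(y_1;n,N)\ge(n/N)^{r-1}.
\end{equation}
For small $c$, the polynomial $G=c\tilde A\tilde A^\star$ satisfies \eqref{eq:dom} on each of the two components.

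\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:B}]
If $R\ge CN$ with $C$ large, apply Proposition~\ref{prop:complete} to these polynomials, with $n$ a small multiple of $R$. We use \eqref{eq:first} on $T_0$, where $Z\gtrsim1$, and on all of $\Sigma$ in the standard case, where $Z=1$. We use \eqref{eq:second} on $T_1$. If $N\le R\le CN$, then $\calV\asymp1$ and the kernel $k=0$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}\,{\rm(a)}]
We claim that for all $z_0=\zeta_0+y\in\Sigma$ and $n\ge N^+$ there is $G\in\scrP_{Cn}$, nonnegative on $\Sigma$ and satisfying \eqref{eq:dom}, with
\begin{equation}\label{eq:goal}
G(z_0)\gtrsim(n/N)^d .
\end{equation}
The theorem then follows from Proposition~\ref{prop:complete}, with $n$ a large multiple of $M^{1/d}N$.

In the standard case the claim is \eqref{eq:first}. In the exceptional case we distinguish three cases. The large constants $K_1,K_2,K_3$ are chosen in this order and depend only on $\scrX$.

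\smallskip\noindent\emph{Case 1: $|\zeta_0|>K_1$.}
Take $\nu$ from Lemma~\ref{lem:power}(i) with $j=0$. Since $S$ is compact, $|\Theta_\nu|\le e^{Cn}$ on $S$. So $G=c_0e^{-2Cn}\Theta_\nu\Theta_\nu^\star$ satisfies \eqref{eq:dom}. If $K_1$ is large, then $G(z_0)\gtrsim e^n$, which gives \eqref{eq:goal}.

\smallskip\noindent\emph{Case 2: $|\zeta_0|\le K_1$ and $|Z(z_0)|<e^{-K_2n}$.}
One of the factors of $Z(z_0)$ has modulus less than $e^{-K_2n/r}$. The function $u+u^{-1}+b+b^{-1}$ has simple zeros at $-b$ and $-b^{-1}$. So, after moving $z_0$ by an element of $W$, there is $z_1\in X_1$ with $|z_0-z_1|\lesssim e^{-K_2n/r}$.

Apply the second construction at $z_1$. By \eqref{eq:second} and \eqref{eq:mean}, $|\tilde A|\le e^{Cn}$ in the tube $|\zeta|\le K_1+2$, with $C$ independent of $K_2$. By Cauchy's inequality,
\[
|\tilde A(z_0)-\tilde A(z_1)|\lesssim e^{(C-K_2/r)n}.
\]
Since $|\tilde A(z_1)|\gtrsim1$, for large $K_2$ we get $|\tilde A(z_0)|\ge\frac12|\tilde A(z_1)|$. Now \eqref{eq:second} gives \eqref{eq:goal}.

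\smallskip\noindent\emph{Case 3: $|Z(z_0)|\ge e^{-K_2n}$.}
Apply the first construction with $K_3n$ in place of $n$. If $|\zeta_0|\le\frac12|\log b|$, then $|Z(z_0)|\gtrsim1$, because $Z$ has no zero in this compact tube. Otherwise $|Z(z_0)|^2e^{cK_3n|\zeta_0|}\ge1$, provided $K_3$ is large. In both situations \eqref{eq:first} gives \eqref{eq:goal}.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:B}]
Let $k$ be $(R,N)$-admissible, and put $F=1+\hat k$. Let $y\in T_j$ and $n=\max(1,cN)$. Define
\[
h=Z^2p_{n,y}\quad\text{if }j=0,\qquad h=(\calE_np_{n,y})^2\quad\text{if }j=1 .
\]
Then $h\ge0$ on $S$ and $h(y)\gtrsim1$. By Lemmas~\ref{lem:peak} and~\ref{lem:ext},
\[
\int h\dd\mu\lesssim v_n(y)+e^{-2n}\lesssim v_n(y).
\]
If $c$ is small, then $\deg h\le N/2+C$. So Lemma~\ref{lem:gap}(ii) gives $\int Fh\dd\mu\lesssim v_n(y)$. The polynomial $Fh$ is nonnegative on $S$ and has degree $O(R)$. By \eqref{eq:nik} and \eqref{eq:v},
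\[
F(y)\lesssim F(y)h(y)\lesssim\frac{v_n(y)}{v_R(y)}\asymp\calV(y;R,N).
\]
This proves the upper bound on $S$.

For $t,y\in T_0$ we have $\calV(t;R,N)\lesssim(1+R|t-y|)^{4m}\calV(y;R,N)$ by \eqref{eq:v}. Inserting the bound just proved into \eqref{eq:mean}, we get $|F(\zeta_0+y)|\lesssim e^{2R\|\zeta_0\|_*}\calV(y;R,N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}\,{\rm(b)}]
Let $j=r-d$, and fix $z_0\in T_j$ with $\Delta_j(z_0)\ne0$. Then $\calV(z_0;R,N)\lesssim(R/N)^d$ for $R\ge N$. If a kernel supported in $\|\lambda\|\le R$ satisfies (ii) and (iii), Theorem~\ref{th:B} gives $M\lesssim\max(1,R/N)^d$. Both assertions follow.
\end{proof}

\begin{remark}\label{rem:rate}
In the standard case, for fixed $z_0=\zeta_0+y\in\Sigma$ and $R\ge CN$,
\[
\log\calM(z_0;R,N)=R\|\zeta_0\|_*+O_{z_0}(\log R).
\]
\end{remark}

\begin{proof}
For the lower bound, apply Proposition~\ref{prop:complete} to $G=c_0|W|^{-2}\Theta_\nu\Theta_\nu^\star$, where $\nu$ comes from Lemma~\ref{lem:power}(ii) with $n=R/2$. For the upper bound, note that $\int F\dd\mu=1+k(0)\le2$. By \eqref{eq:crude}, each of the $O(R^r)$ Fourier coefficients of $F$ is $O(R^\kappa)$.
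\end{proof}

\section{The sharp constant}\label{s:4}

In this section we prove Theorem~\ref{th:C}. All convolutions are on $T_0$, and $\fb=\fa$.

\subsection{Duality}
The following lemma is a form of the linear programming duality for Tur\'an's extremal problem; see \cite{KLM} for a general treatment. We include a proof of the version that we need.

\begin{lemma}\label{lem:dual}
For every $\eps>0$ there are test functions $\psi$ and $\xi$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item $\psi\ge0$, $\int\psi=1$, and $\operatorname{supp}\hat\psi\subset\rho\Omega$ for some $\rho<1$;
\item $\xi$ is $W$-invariant, $\hat\xi=1$ on $\Omega$, and $\sup\xi\le(1+\eps)\psi(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the supremum of $\phi(0)$ over all continuous $\phi\ge0$ with $\int\phi=1$ and $\operatorname{supp}\hat\phi\subset\Omega$. Clearly $0<\tau<\infty$. Fix a nonnegative test function $\phi_0$ with $\phi_0(0)=1$. Normalize $\phi(\rho'x)\phi_0(\delta x)$ to have integral $1$, where $\rho'<1$ is close to $1$ and $\delta$ is then taken small. This gives functions $\psi$ as in (i) with $\psi(0)$ arbitrarily close to $\tau$. So it suffices to find, for each $\tau'>\tau$, a test function $\xi$ with $\hat\xi=1$ near $\Omega$ and $\sup\xi<\tau'$. Averaging over $W$ then makes it invariant.

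Suppose that there is no such $\xi$. In the real Banach space $C_0(\fa)$, the affine subspace $\mathcal H$ of test functions with $\hat\xi=1$ near $\Omega$ is then disjoint from the open convex set $\mathcal O=\{g:\sup g<\tau'\}$. By the Hahn--Banach theorem there is a nonzero finite real measure $\upsilon$ such that
\[
\int g\dd\upsilon\le\int\xi\dd\upsilon\qquad\text{for all }g\in\mathcal O,\ \xi\in\mathcal H .
\]
Since $\mathcal O$ is stable under adding nonpositive functions, $\upsilon\ge0$. We normalize its mass to be $1$; then $\int\xi\dd\upsilon\ge\tau'$ on $\mathcal H$.

A linear functional which is bounded below on an affine subspace is constant on it. So $\upsilon$ annihilates every test function whose transform vanishes near $\Omega$. As $\Omega=-\Omega$, it follows that $\operatorname{supp}\hat\upsilon\subset\Omega$. Thus $\upsilon$ has a continuous density $\phi\ge0$, and $\phi(0)=\int\xi\phi\ge\tau'$ for $\xi\in\mathcal H$. This contradicts the definition of $\tau$.
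\end{proof}

\subsection{Proof of Theorem~\ref{th:C}}
Fix $0<\eps<\frac14$, and take $\psi$ and $\xi$ from Lemma~\ref{lem:dual}. From now on constants may depend on $y,\eps,\psi,\xi$, and both $N$ and $R/N$ are large. Write $D=D_0$, and let $\omega=\Delta_0/D$ be the density of $\mu_0$. If $e^{\alpha^\vee}(y)=1$, then the reflection in $\alpha$ fixes $y$. Hence $\omega(y)>0$.

Define real polynomials in $\scrP_n$ by
\[
H_n(z)=\sum_{w\in W}\psi_n(wz-y).
\]
Then $H_n\ge0$ on $T_0$ and $H_n(y)\ge\psi(0)n^r$. As $n\to\infty$, the measure $H_n\dd t$ converges weakly to $\sum_w\delta_{wy}$. By Poisson summation, for large $n$,
\begin{equation}\label{eq:xi}
-Cn^r\le\xi_n\le(1+2\eps)\psi(0)n^r\quad\text{on }T_0 .
\end{equation}
Outside any fixed neighbourhood of $0$, the function $\xi_n$ decays faster than any power of $n$.

\smallskip\noindent\emph{Upper bound.}
Let $k$ be $(R,N)$-admissible, and put $F=1+\hat k$. Let $n=N-(\kappa+r+1)\log N$ and $h=Z^2H_n$. By Lemma~\ref{lem:gap}(ii),
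\begin{equation}\label{eq:mass}
\int Fh\dd\mu=(1+o(1))\int h\dd\mu=(1+o(1))\,|W|\,\omega(y)Z(y)^2 .
\end{equation}
The degree of $Fh$ is at most $R'=R+N$, so
\[
F(y)h(y)=\int_{T_0}F(t)h(t)\,\xi_{R'}(y-t)\dd t .
\]
Choose a neighbourhood $U$ of $y$ whose $W$-translates are pairwise disjoint and on which $\omega\ge\omega(y)/(1+\eps)$. By \eqref{eq:crude} and \eqref{eq:mass}, $Fh\lesssim R^\kappa$ on $T_0$. So the complement of $U$ contributes $o(1)$ to the integral. By \eqref{eq:xi} and the $W$-invariance of $Fh$, the contribution of $U$ is at most
\[
(1+2\eps)\psi(0)R'^{\,r}\cdot\frac{1+\eps}{|W|\,\omega(y)}\int Fh\dd\mu .
\]
Using \eqref{eq:mass} and $h(y)\ge Z(y)^2\psi(0)n^r$, we obtain, uniformly in $k$,
\[
F(y)\le\bigl((1+\eps)(1+2\eps)+o(1)\bigr)(R/N)^r .
\]

\smallskip\noindent\emph{Lower bound.}
Now let $n=N^++\deg\Delta_0$ and $R'=R-2\deg D$. We proceed in three steps.

\smallskip\noindent\emph{Step 1: the low frequencies of the peak.}
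Put
\[
f=D\cdot\bigl(\xi_n*(DH_{R'})\bigr).
\]
This is a real element of $\scrP$ of degree $O(N)$. The argument of Lemma~\ref{lem:Pi} shows that $D^2H_{R'}\equiv_{N^+}f$; both sides vanish on $T_1$ when it is present. We claim that
\begin{equation}\label{eq:f}
-C\Lambda\le f\le\Lambda\quad\text{on }S,\qquad\text{where}\quad\Lambda=(1+3\eps)\psi(0)D(y)^2n^r .
\end{equation}
The lower bound is clear from \eqref{eq:xi}. For the upper bound, choose $\delta>0$ such that the balls of radius $2\delta$ about the points $wy$ are disjoint and $D\le(1+\eps/10)D(y)$ on them. Each summand of $H_{R'}$ is nonnegative and has integral $1$. It has mass $o(1)$ outside the ball of radius $\delta$ about its centre. So it contributes $o(n^r)$ to $f(t)$, unless $t$ is within $2\delta$ of that centre. This happens for at most one summand, and that summand contributes at most
\[
(1+\eps/10)^2(1+2\eps)\psi(0)D(y)^2n^r+o(n^r).
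\]
This proves \eqref{eq:f}.

\smallskip\noindent\emph{Step 2: positivity on $\Sigma$.}
Put
\[
\Xi=R^{-r-1}\sum_{\nu\in P,\ \|\nu\|\le R'/2}\Theta_\nu\Theta_\nu^\star\in\scrP_{R'} .
\]
Then $\Xi=O(1/R)$ on $T_0$. By Lemma~\ref{lem:power}(ii), for $z=\zeta+t\in\Sigma$,
\[
\Xi(z)\gtrsim R^{-r-1-2|W|}e^{(R'-C)\|\zeta\|_*}.
\]
If $\zeta\ne0$, there is $w\ne1$ with $w\zeta=-\zeta$ and $wt=t$. The points of $T_0$ with non-trivial stabilizer form a compact set disjoint from $Wy$. So \eqref{eq:PW} gives, for every $\gamma$,
\[
|H_{R'}(z)|\le C_\gamma R^{-\gamma}e^{\rho R'\|\zeta\|_*}.
\]
Since $\rho<1$, we conclude that $H_{R'}+\Xi\ge0$ on all of $\Sigma$ for large $R$. Therefore
\[
G=\frac{1-\eps}\Lambda\,D^2(H_{R'}+\Xi)\in\scrP_R
\]
is nonnegative on $\Sigma$.

\smallskip\noindent\emph{Step 3: adding squares.}
By \eqref{eq:f}, the polynomial $g=(1-\eps)(1-f/\Lambda)$ takes values in a fixed interval $[0,C]$ on $S$. By the Weierstrass theorem there is a real one-variable polynomial $Q$, independent of $R$ and $N$, with $|Q(x)^2-x|\le c_0\eps/2$ on this interval. Then
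\[
G+Q(g)^2\equiv_{N^+}1-\eps+\eps f',
\qquad\text{where}\quad\eps f'=Q(g)^2-g+\frac{1-\eps}\Lambda D^2\,\Xi .
\]
For large $R$ we have $|f'|\le c_0$ on $S$. Proposition~\ref{prop:square} gives a real $B$ of degree $O(N)$ with $B^2\equiv_{N^+}1-f'$. The polynomial
\[
F=G+Q(g)^2+\eps B^2
\]
is nonnegative on $\Sigma$ and satisfies $F\equiv_{N^+}1$. It belongs to $\scrP_R$ once $R/N$ is large. By Lemma~\ref{lem:gap}(i), $F-1$ is the transform of an $(R,N)$-admissible kernel. Finally,
\[
F(y)\ge G(y)\ge\frac{1-\eps}{1+3\eps}\Bigl(\frac{R'}n\Bigr)^r=\Bigl(\frac{1-\eps}{1+3\eps}+o(1)\Bigr)\Bigl(\frac RN\Bigr)^r .
\]
As $\eps$ is arbitrary, Theorem~\ref{th:C} follows.\qed

\section{Applications}\label{s:5}

\subsection{Non-localization}
The following argument is that of \cite{BL13}.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
We may assume that $E$ is finite. The function $\|\sigma(\cdot,\cdot)\|$ is symmetric. It satisfies the triangle inequality, because $A_\lambda A_{\lambda'}$ has a nonnegative kernel whose transform has degree at most $\|\lambda\|+\|\lambda'\|$.

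Let $k$ be $(R,N)$-admissible. It induces an operator $\mathsf K$ on $\ell^2(\Gamma\backslash V)$ with matrix entries $\sum_{g\in\Gamma}k(\sigma(x,gx'))$. By the triangle inequality, at most one term of this sum is nonzero. So all entries have modulus at most $e^{-N}$.

The averaging operators generate a commutative $C^*$-algebra on $\ell^2(\Gamma\backslash V)$, whose characters are given by points of $\Sigma$. Hence $I+\mathsf K\ge0$, and $\varphi$ has a parameter $z_0\in\Sigma$. Let $f$ be equal to $\varphi$ on $E$ and to $0$ elsewhere. Then $\|f\|_2^2=\sprod f\varphi=\eps$. Decomposing $f$ along $\varphi$ and its orthogonal complement, we get
\[
\bigl(1+\hat k(z_0)\bigr)\eps^2\le\sprod{(I+\mathsf K)f}f\le\eps+e^{-N}\|f\|_1^2\le\eps+e^{-N}|E|\,\eps .
\]
Therefore, for all $N\ge1$,
\begin{equation}\label{eq:E}
|E|\ge\bigl(\eps\,\calM(z_0;R,N)-1\bigr)e^N .
\end{equation}
Take $M=2/\eps$ and $N=R/(CM^{1/d})$, with $C$ as in Theorem~\ref{th:A}. If $N\ge1$, then $|E|\ge e^N$. If $N<1$, then $|E|\ge1\ge e^{N-1}$.
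\end{proof}

Inequality \eqref{eq:E} can also be combined with Theorems~\ref{th:B} and~\ref{th:C}. For a fixed $z_0\in T_0$ with trivial stabilizer, it gives
\[
|E|\ge\exp\bigl((1-o(1))\,\eps^{1/r}R\bigr)\qquad\text{as }\eps\to0\text{ and }\eps^{1/r}R\to\infty .
\]
On homogeneous trees this is the exponent of \cite[Theorem~1.2]{GS}.

\subsection{Hecke operators at a single place}
The positive entropy argument of \cite{BL14,ST}, followed in \cite[Section~4.3]{ART}, uses kernels whose radius is linear in $N$, with constants independent of the eigenfunction. Theorem~\ref{th:A} supplies them whenever $d\ge1$, in particular for every reduced type. For a simply connected group one needs kernels supported on the co-root lattice. Our proofs apply unchanged with that lattice in place of $P$, its dual in place of $L$, and suitable multiples of the $\lambda_i$ in Lemma~\ref{lem:power}. Theorem~\ref{th:A}(b) shows how much amplification any kernel of this kind can provide.

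\providecommand{\bysame}{\leavevmode\hbox to3em{\hrulefill}\thinspace}
\end{document}
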